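\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{conventions}[thm]{Conventions}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}
\newcommand{\calg}{c^{\mathrm{alg}}}
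\newcommand{\cech}{c^{\mathrm{ECH}}}
\newcommand{\SW}{\on{SW}}
\newcommand{\ECH}{\on{ECH}}
\newcommand{\HMf}{\widehat{HM}{}^*}
\newcommand{\HMt}{\check{HM}{}^*}
\newcommand{\HMb}{\overline{HM}{}^*}

\begin{document}
\title{Sharp ECH Embedding Obstructions For Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,A)$ be a smooth rational surface with an ample divisor. Chaidez and Wormleighton showed that the algebraic capacities $\calg_k(Y,A)$ bound the ECH capacities of every star-shaped domain in $Y$. We remove the star-shaped hypothesis and show that the resulting bound is optimal. If $K_Y\cdot A<0$, a bound with a homological correction holds for every Liouville domain in $Y$, and the same method proves a finiteness conjecture of Beiner. For every $(Y,A)$, the uncorrected bound holds for all open subsets diffeomorphic to $\R^4$, with equality for the Zariski open ones. We also settle the Chaidez--Wormleighton conjecture on divisor complements. It is true for smooth surfaces and for quotient singularities, and false in general. It becomes true for all normal surfaces when the algebraic capacities are computed on a resolution.
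\end{abstract}
\maketitle

\section{Introduction}

One symplectic manifold can embed into another only if its capacities are no larger. In dimension four, the ECH capacities $\cech_1\le\cech_2\le\cdots$ of Hutchings \cite{H1} are often a complete set of obstructions, for instance for embeddings of concave toric domains into convex ones \cite{CG}. They are defined through the Reeb flow on the boundary of a Liouville domain, so a closed target calls for a substitute. For rational surfaces such a substitute comes from algebraic geometry. This paper studies which domains it controls and when it is exact.

\subsection{ECH capacities via algebraic geometry}
Let $Y$ be a rational projective surface, $A$ an ample $\R$-divisor and $\omega_A$ a K\"ahler form dual to $A$. For $k\ge1$, Wormleighton \cite{W1,W2} defined the \emph{algebraic capacity}
\[\calg_k(Y,A):=\inf\{D\cdot A \;:\; D\text{ a nef $\Z$-divisor},\ \chi(D)\ge k+\chi(\mO_Y)\}.\]
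When $Y$ is smooth the constraint reads $I(D)\ge 2k$, where $I(D):=D\cdot(D-K_Y)$. He showed that on toric surfaces these numbers are the ECH capacities of the corresponding toric domains. Our starting point is the following theorem and conjecture of Chaidez and Wormleighton.

\begin{thm}[{\cite[Thm.~1.4]{CW}}]\label{thm:CW}
If $Y$ is smooth and a star-shaped domain $X$ embeds symplectically into $(Y,\omega_A)$, then $\cech_k(X)\le\calg_k(Y,A)$.
\end{thm}

\begin{conjecture}[{\cite[Conj.~1.13]{CW}}]\label{conj:CW}
If $\on{supp}(A)$ contains the singular points of $Y$ and its complement is deformation equivalent to a ball, then $\cech_k(Y\setminus\on{supp}(A))=\calg_k(Y,A)$.
\end{conjecture}

Several related results have appeared since. Hutchings \cite{H2} introduced elementary capacities $c_k^{\rm Alt}\le\cech_k$, which can be bounded on the closed surface itself. Li and Ning \cite{LN} extended $\calg_k$ to non-K\"ahler forms and gave a symplectic proof of the equality for smooth toric surfaces. Chen \cite{Ch} computed the ECH capacities of the complement of a smooth hyperplane section when $K_Y\cdot A<0$. Beiner \cite{B} showed that every closed symplectic $4$-manifold has infinite ECH capacities, which Chen also proved for rational symplectic classes. So Theorem \ref{thm:CW} is false for general Liouville domains. When $A$ is a $\Q$-divisor with $K_Y\cdot A\ge0$, there is even a single Liouville domain in $Y$ with infinite capacities \cite[Thm.~B]{B}.

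\subsection{Geometric explanation}
Here is an informal account of the two mechanisms that we use.

A divisor $D$ and a Liouville domain $X\subset Y$ determine a class $\Phi(D)$ in the ECH of $\partial X$, of action at most $D\cdot A$. To bound $\cech_k(X)$ one must connect $\Phi(D)$ to the empty orbit set by the $U$-map. On the $3$-sphere this is forced by the grading. In general we use the fact that $\Phi(D)$ is a smooth invariant of the complement of $X$. If $X$ lies in a smooth ball, then $\Phi(D)$ is the image of a class on the $3$-sphere. If $K_Y\cdot A<0$, then $\Phi(D)$ is purely a wall-crossing term, and such terms are governed by ordinary homology.

For the opposite inequality, exhaust the complement of a curve by Liouville domains. Their capacities produce holomorphic curves of bounded area through $k$ generic points. A limit of these extends across the deleted curve by Bishop's theorem, and gives a divisor with $I(D)\ge2k$. No knowledge of the Reeb flow is needed.

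\subsection{Main results}
Our first theorem allows an arbitrary Liouville domain. It involves two topological invariants of the embedding.

\begin{definition}
Let $Y$ be smooth. For a subgroup $\Lambda\subset H^2(Y;\Z)$ put
\[\calg_k(Y,A;\Lambda):=\inf\{D\cdot A\;:\;D\in\Lambda,\ D^2\ge0,\ D\cdot A>0,\ I(D)\ge2k\}.\]
For $\Lambda=H^2(Y;\Z)$ this is $\calg_k(Y,A)$, by Lemma \ref{lem:numerical}. For a domain $X\subset Y$ put
\[\Lambda_X:=\ker\big(H^2(Y;\Z)\to H^2(X;\Z)\big),\qquad g_X:=\Big\lfloor\tfrac12\dim\ker\big(H_2(X;\Q)\to H_2(Y;\Q)\big)\Big\rfloor.\]
\end{definition}

\begin{thm}\label{thm:liouville}
Let $Y$ be a smooth rational surface with $K_Y\cdot A<0$. Every Liouville domain $X\subset(Y,\omega_A)$ satisfies
\[\cech_k(X)\le\calg_{k+g_X}(Y,A;\Lambda_X)<\infty.\]
\end{thm}

The sign condition cannot be dropped, by Beiner's examples. For the complement of a smooth curve of genus $g$ whose class is proportional to $A$, the group $\Lambda_X$ is generated by the curve and $g_X=g$. The bound is then exactly the value that Chen computed, with rational coefficients, in \cite[Cor.~1.2]{Ch}. The same method proves \cite[Conj.~1.2]{B}. As noted in \cite{B}, the Weinstein case follows from work of Mark--Tosun and Chen.

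\begin{thm}\label{thm:finite}
Let $(Y,\omega)$ be a closed connected symplectic $4$-manifold with $c_1(Y)\cdot[\omega]>0$. Every Liouville domain in $Y$ has finite ECH capacities.
\end{thm}

With no condition on $K_Y\cdot A$, we can replace the star-shaped hypothesis by one of smooth topology. In this form the bound is attained, on every surface and for all $k$ at once.

\begin{thm}\label{thm:ball}
Let $Y$ be a smooth rational surface and $V\subset Y$ an open subset diffeomorphic to $\R^4$. Then
\[\cech_k(V,\omega_A)\le\calg_k(Y,A).\]
Equality holds for all $k$ if $V$ is Zariski open, and every $Y$ contains such a subset.
\end{thm}

The equality is a case of our next result, which settles Conjecture \ref{conj:CW}.

\begin{thm}\label{thm:conj}
Let $Y$ be a normal projective surface with an ample $\R$-divisor $A$, and let $\pi:\wt Y\to Y$ be a resolution. Let $\Sigma\subset Y$ be a curve containing the singular points, such that $Y\setminus\Sigma$ is diffeomorphic to $\R^4$. Then
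\[\cech_k(Y\setminus\Sigma,\omega_A)=\calg_k(\wt Y,\pi^*A).\]
The right side equals $\calg_k(Y,A)$ if $Y$ is smooth or has only quotient singularities. There is an example with $\Sigma=\on{supp}(A)$ in which it is strictly smaller.
\end{thm}

Finally, star-shaped domains already show that Theorem \ref{thm:CW} is optimal in the range of Theorem \ref{thm:liouville}. This range includes every smooth rational surface with an effective anticanonical divisor.

\begin{thm}\label{thm:star}
Let $Y$ be a smooth rational surface with $K_Y\cdot A<0$. There are star-shaped domains $X_j$ that embed symplectically into $(Y,\omega_A)$ and satisfy $\lim_j\cech_k(X_j)=\calg_k(Y,A)$ for every $k$.
\end{thm}

\begin{remark}
Theorems \ref{thm:liouville} and \ref{thm:finite} and the inequality in Theorem \ref{thm:ball} use Hutchings' cobordism maps for symplectic caps (Theorem \ref{thm:cap}). So do \cite{CW} and \cite{Ch}. Hutchings' own account \cite{H3} is unpublished. Theorems \ref{thm:conj} and \ref{thm:star} do not use these maps.
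\end{remark}

\subsection{Future directions}
We do not prove Theorem \ref{thm:star} for all $(Y,A)$. Proposition \ref{prop:star} covers some classes with $K_Y\cdot A\ge0$, but the following question stays open.

\begin{question}
Is $\calg_k(Y,A)$ always the supremum of $\cech_k$ over star-shaped domains in $Y$? A test case is $\pr^2$, with lines of area $1$, blown up ten times with equal sizes $\delta\ge3/10$.
\end{question}

\subsection*{Outline}
In {\bf \S 2} we prove the upper bounds that come from Seiberg--Witten theory. In {\bf \S 3} we give numerical formulas for the algebraic capacities and treat singular surfaces. In {\bf \S 4} we compute the capacities of divisor complements and construct the star-shaped domains.

\section{ECH capacities and Seiberg--Witten theory}

Floer groups have coefficients in $\F=\Z/2$. For a connected manifold $M$ we write
\[\A(M):=\Lambda^*\big(H_1(M;\Z)/\text{torsion}\big)\otimes\F[U],\]
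with $H_1$ in degree $1$ and $U$ in degree $2$. These elements lower the grading of Floer groups by their degree. We use Poincar\'e duality without comment.

\subsection{Embedded contact homology}
Let $(Z,\lambda)$ be a closed connected $3$-manifold with a nondegenerate contact form. Its embedded contact homology $\ECH(Z,\lambda)$ is the direct limit of $\A(Z)$-modules $\ECH^L(Z,\lambda)$, generated by orbit sets of action less than $L$. Write $\iota_L$ for the maps to the limit. The group $\ECH^L$ vanishes for $L\le0$ and is spanned by $[\emptyset]$ for small $L>0$. As in \cite[Def.~2.11]{CW}, we set
\[c_k(Z,\lambda):=\inf\{L\;:\;[\emptyset]=U^k\iota_L\eta\text{ for some }\eta\in\ECH^L(Z,\lambda)\}.\]

A \emph{Liouville domain} is a compact, possibly disconnected, exact symplectic $4$-manifold $(X,\omega)$ with a positive contact form $\lambda$ on $\partial X$ such that $d\lambda=\omega|_{\partial X}$. Its ECH capacities are those of its boundary, extended to degenerate forms by continuity and to disconnected boundaries as in \cite{H1}. For any other symplectic $4$-manifold, $\cech_k$ is the supremum over embedded Liouville domains.

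\begin{prop}[Hutchings \cite{H1}, {\cite[Thm.~6.1]{H2}}]\label{prop:axioms}
The ECH capacities have the following properties, where $\cech_0=0$.
\begin{itemize}
\item[(a)] (Monotonicity) They do not decrease under symplectic embeddings.
\item[(b)] (Disjoint Union) $\cech_k(X\sqcup X')=\max_{i+j=k}\big(\cech_i(X)+\cech_j(X')\big)$.
\item[(c)] (Ball) The ball $B(a)$ of capacity $a$ has $\cech_k=da$, where $d^2+d\le2k\le d^2+3d$.
\item[(d)] (Curves) Let $X$ be a Liouville domain with nondegenerate boundary and $\cech_k(X)<c$. For any cobordism-compatible $J$ on its completion and any $k$ points of $X$, there is a punctured, possibly disconnected $J$-curve through these points whose ends have total action less than $c$.
\end{itemize}
\end{prop}

\subsection{Relative Seiberg--Witten invariants}
Our reference is \cite{KM}. A closed connected oriented $3$-manifold $P$ with a spin-c structure $\s$ has an exact sequence of $\A(P)$-modules
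\begin{equation}\label{eq:exact}
\HMb(P,\s)\xrightarrow{\;p^*\;}\HMf(P,\s)\xrightarrow{\;j^*\;}\HMt(P,\s).
\end{equation}
The map $U$ is invertible on $\HMb$. If $c_1(\s)$ is torsion, then $\HMb$ is the coupled Morse cohomology of a torus of dimension $b_1(P)$ \cite[\S35.1]{KM}. Hence
\begin{equation}\label{eq:dim}
\text{any two consecutive degrees of $\HMb(P,\s)$ have total dimension at most $2^{b_1(P)}$.}
\end{equation}
The group $\HMf(S^3)$ has a homogeneous basis $\theta_0,\theta_1,\dots$ with $U\theta_l=\theta_{l-1}$ and $U\theta_0=0$.

Let $M$ be a compact connected oriented $4$-manifold with connected boundary $-P$, and let $h\in H^2(M,P;\R)$ satisfy $h^2>0$. Attach a cylindrical end, and perturb the curvature equation by $t$ times a closed form representing $h$. Pairing this equation with the self-dual harmonic part of $h$ shows that there are no reducible solutions for $t\gg0$. Counting solutions, cut down by $\xi\in\A(M)$, defines
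\[\psi_h(M,\s\,|\,\xi)\in\HMf(P,\s).\]
We omit $\xi$ when $\xi=1$. This class is the image of the generator of $\HMt(S^3)$ under the mixed map $\overrightarrow{HM}{}^*$ of the punctured manifold $M$. If $M$ is closed, the count is the Seiberg--Witten invariant in $\F$, which we also denote by $\psi_h$.

\begin{prop}[Kronheimer--Mrowka {\cite[\S\S3.5, 26, 27]{KM}}]\label{prop:rel}
These classes have the following properties.
\begin{itemize}
\item[(a)] (Chambers) $\psi_h$ depends only on the component of $\{h^2>0\}$ that contains $h$. The class $j^*\psi_h(M,\s)$ does not depend on $h$.
\item[(b)] (Conjugation) $\psi_{-h}(M,\s)=0$ if and only if $\psi_h(M,\bar\s)=0$.
\item[(c)] (Module) $\zeta\cdot\psi_h(M,\s\,|\,\xi)=\psi_h(M,\s\,|\,\zeta\xi)$ for $\zeta\in\A(P)$.
\item[(d)] (Grading) If $c_1(\s)|_P$ is torsion, then $\psi_h(M,\s)$ is homogeneous of a degree independent of $h$. Replacing $\s$ by $\s+C$, for $C\in H_2(M;\Z)$, raises this degree by $c_1(\s)\cdot C+C^2$.
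\item[(e)] (Gluing) Let $M=W\cup_{P'}M'$, where $\partial M'=-P'$ is connected and $M$ may be closed. Suppose that $H^1(P';\Z)\to H^2(M;\Z)$ vanishes and that $h$ is extended by zero from $M'$. Then for $\xi\in\A(M')$,
\[\psi_h(M,\s\,|\,\xi)=\HMf(W,\s)\,\psi_h(M',\s\,|\,\xi).\]
\end{itemize}
\end{prop}

The mixed map is usually stated for $b^+\ge2$. That hypothesis serves only to avoid reducibles along paths of metrics and perturbations, and within one chamber the large perturbation does the same. The class $j^*\psi_h$ is the value of the ordinary cobordism map on $\HMt$, which is why it is independent of $h$. The hypothesis in (e) means that a spin-c structure on $M$ is determined by its restrictions to the two pieces.

A symplectic manifold $(Y,\omega)$ has a canonical spin-c structure $\s_\omega$, and the conjugate of $\s_\omega+D$ is $\s_\omega+K_Y-D$. For closed $Y$ and $I(D)\ge0$, put $\SW_Y(D):=\psi_{[\omega]}(Y,\s_\omega+D\,|\,U^{I(D)/2})$. By Taubes \cite{T1}, $\SW_Y(0)=1$, and $\SW_Y(D)=1$ implies $D\cdot[\omega]\ge0$. On a projective surface it implies that $D$ is effective.

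\begin{thm}[Wall Crossing \cite{LL1,OT}]\label{thm:wall}
Let $Q$ be closed with $b^+(Q)=1$, and let $\alpha$ generate the top exterior power in $\A(Q)$. If the moduli space for $\mathfrak t$ has expected dimension $b_1(Q)+2i$ with $i\ge0$, then
\[\psi_h(Q,\mathfrak t\,|\,\alpha U^i)+\psi_{-h}(Q,\mathfrak t\,|\,\alpha U^i)=1.\]
In particular, on a rational surface $\SW_Y(D)+\SW_Y(K_Y-D)=1$ whenever $I(D)\ge0$.
\end{thm}

\subsection{Symplectic caps}
Taubes \cite{T2} constructed an isomorphism of $\A(Z)$-modules $\ECH(Z,\lambda)\cong\HMf(Z)$, and we identify these groups. Let $(N,\omega)$ be a strong symplectic cap of $(Z,\lambda)$. The relative class $h=[\omega,\lambda]\in H^2(N,Z;\R)$ satisfies
\begin{equation}\label{eq:positive}
h^2=\int_N\omega^2+\int_Z\lambda\wedge d\lambda>0.
\end{equation}
For $D\in H^2(N;\Z)$ put $\Phi(D):=\psi_h(N,\s_\omega+D)$. This is the image of $[\emptyset]$ under the ECH cobordism map of $N$ in the class $D$. Indeed, that map is defined by counting solutions with Taubes' large perturbation by $\omega$, which lies in the chamber of $h$.

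\begin{thm}[Hutchings \cite{H3}; see {\cite[Thm.~2.14, Rmk.~2.15]{CW}}]\label{thm:cap}
The class $\Phi(D)$ lies in the image of $\iota_L$ for every $L>h\cdot D$. In particular, it vanishes if $h\cdot D<0$.
\end{thm}

Below, ``rational or ruled'' allows blow-ups. Such a manifold has $b^+=1$ and torsion-free $H^2$, and the cup product with $[\omega]$ is injective on $H^1$.

\begin{lemma}\label{lem:setup}
Let $X$ be a Liouville domain in a closed connected symplectic manifold $(Y,\omega)$. Assume that
\begin{itemize}
\item[(i)] $X$ lies in the interior of a smoothly embedded closed ball $B\subset Y$, or
\item[(ii)] $Y$ is rational or ruled.
\end{itemize}
We can enlarge $X$ (inside $B$ in case (i)) by a collar and by $1$-handles joining distinct components, so that $Z=\partial X$ and $N=Y\setminus\on{int}X$ have the following properties.
\begin{itemize}
\item[(a)] $X$, $Z$ and $N$ are connected, and the contact form is nondegenerate.
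\item[(b)] $H^1(Z;\Z)\to H^2(Y;\Z)$ vanishes, and $h$ extends by zero to $[\omega]$.
\item[(c)] $\Phi(0)=[\emptyset]$.
\end{itemize}
\end{lemma}

\begin{proof}
Each component of $\partial X$ separates $Y$. This is clear in case (i). In case (ii), $\omega$ is exact on the component, so its dual class in $H^1(Y;\R)$ is killed by $[\omega]$ and is therefore zero.

Suppose that a component of $X$ has two boundary components. Their outer sides are disjoint caps, each with $b^+\ge1$ by \eqref{eq:positive}. In case (ii) this contradicts $b^+(Y)=1$. In case (i) one of the caps lies in $B$, which is also impossible. So every component of $X$ has connected boundary, and the complement of $X$ in $Y$ (or in $B$) is connected. Join the components by thin Weinstein $1$-handles along disjoint arcs \cite{We}, and push the boundary slightly outward to make it nondegenerate. This gives (a).

The image of $H^1(Z)$ in $H^2(Y)$ is dual to the image of $H_2(Z)$. In case (i) it is zero. In case (ii) it consists of classes of square zero and area zero, so it is zero by the light cone lemma. Since $\omega$ is exact on $X$, the extension of $h$ differs from $[\omega]$ by an element of the image of $H^1(Z;\R)$. This gives (b).

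By Theorem \ref{thm:cap}, $\Phi(0)$ is $0$ or $[\emptyset]$. By Proposition \ref{prop:rel}(e), gluing in $X$ sends it to $\SW_Y(0)=1$. This gives (c).
\end{proof}

The enlargement does not decrease $\cech_k(X)$, and it changes neither $\Lambda_X$ nor $g_X$. We therefore assume (a)--(c) for the rest of this section.

\subsection{Domains in smooth balls}

\begin{prop}\label{prop:ball}
Let $X$ be a Liouville domain in the interior of a smoothly embedded ball $B$ in a closed connected symplectic manifold $(Y,\omega)$. If $\SW_Y(D)=1$ and $I(D)\ge2k$, then $\cech_k(X)\le D\cdot[\omega]$.
\end{prop}

\begin{proof}
Write $N=W\cup_{S^3}M$ with $W=B\setminus\on{int}X$ and $M=Y\setminus\on{int}B$. The class $[\omega]$ lifts to $h'\in H^2(M,S^3;\R)$. Its extension to $N$ has the same image in $H^2(N;\R)$ as $h$, so the two lie in the same chamber.

Let $I(D)=2l$. The class $\psi_{h'}(M,\s_\omega+D)$ is homogeneous, and applying $U^l$ and gluing in $B$ sends it to $\SW_Y(D)=1$. So it equals $\theta_l$. Likewise $\psi_{h'}(M,\s_\omega)=\theta_0$. The two spin-c structures agree on $W$ because $H^2(B)=0$. With $F=\HMf(W,\s_\omega)$, gluing gives
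\[U^l\Phi(D)=U^lF(\theta_l)=F(\theta_0)=\Phi(0)=[\emptyset].\]
By Theorem \ref{thm:cap}, $\cech_k(X)\le\cech_l(X)\le h\cdot D=D\cdot[\omega]$.
\end{proof}

\subsection{Wall-crossing for relative invariants}
Let $M$ have connected boundary and $b^+(M)=1$. There are two chambers, and we put
\[\Delta(M,\s\,|\,\xi):=\psi_h(M,\s\,|\,\xi)+\psi_{-h}(M,\s\,|\,\xi).\]
By Proposition \ref{prop:rel}(a) and \eqref{eq:exact}, $\Delta(M,\s)$ lies in the image of $p^*$. The next lemma compares these classes for different spin-c structures. The device of detecting Floer classes by wall-crossing on an auxiliary closed manifold is used by Chen \cite{Ch} for circle bundles.

\begin{lemma}\label{lem:compare}
Let $b=b_1(M)$. Let $C\in H_2(M;\Z)$ satisfy $C^2>0$ and $c_1(\s)\cdot C+C^2=2m$, with $m\ge\max(1,b/2)$. Then there is $\xi\in\A(M)$ of degree $2m$ such that
\[\Delta(M,\s)=\Delta(M,\s+C\,|\,\xi).\]
\end{lemma}

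\begin{proof}
\emph{Step 1: a submanifold carrying $C$.} Take a handle decomposition of $M$ with one $0$-handle. The $2$-cycles form a direct summand of the cellular $2$-chains. Represent $C$ by a multiple of a primitive cycle $z$. After handle slides, the $2$-handles consist of a basis of the cycles that includes $z$, together with a basis of a complementary summand. Let $M'$ be the union of the $0$-handle, the $1$-handles, the complementary $2$-handles and $z$, pushed into the interior of $M$. Then
\[H_1(M';\Z)=H_1(M;\Z),\qquad H_2(M';\Z)=\Z z,\qquad z^2>0.\]

Let $\partial M'=-P'$. Since $M'$ has no $3$-handles, $P'$ is connected and $H_1(P')\to H_1(M')$ is onto. Its kernel is finite because $z^2\ne0$. Thus $\A(P')=\A(M')=\A(M)$, and $H^1(M';\Z)\to H^1(P';\Z)$ is an isomorphism. In particular Proposition \ref{prop:rel}(e) applies to any splitting along $P'$ that has $M'$ as one side. Also $c_1(\s)|_{P'}$ is torsion, again because $z^2\ne0$.

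The two chambers of $M$ are represented by $\pm z$, and $\s+C$ agrees with $\s$ outside $M'$. By gluing, it suffices to prove the lemma for $M'$. Choose homogeneous classes $w_0,w_1\in\HMb(P',\s)$ with
\[p^*w_0=\Delta(M',\s),\qquad p^*w_1=\Delta(M',\s+C),\qquad \deg w_1-\deg w_0=2m.\]

\emph{Step 2: the double.} Let $Q=M'\cup_{P'}(-M')$. It has $b^+=b^-=1$, Euler characteristic $4-2b$ and $\A(Q)=\A(P')$. Let $\mathfrak t$ equal $\s+C$ on $M'$ and $\s$ on $-M'$. Computing squares on $M'$,
\[c_1(\mathfrak t)^2=(c_1(\s)+2C)^2-c_1(\s)^2=8m.\]
So the moduli space for $\mathfrak t$ has expected dimension $\frac14\big(8m-2(4-2b)\big)=b+2(m-1)$. Let $\alpha$ generate the top exterior power. By Theorem \ref{thm:wall}, gluing in $-M'$ sends $\alpha U^{m-1}\Delta(M',\s+C)$ to $1$. Hence $\alpha w_1\ne0$.

\emph{Step 3: $w_1$ is a generator.} Let $R=\A(P')[U^{-1}]$. Every nonzero homogeneous ideal of $R$ contains $\alpha$. To see this, take a nonzero homogeneous element and multiply it by an exterior monomial complementary to one of its terms of lowest exterior degree. It follows that the map
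\[R\to\HMb(P',\s),\qquad \xi\mapsto\xi w_1\]
is injective. Any two consecutive degrees of $R$ have total dimension $2^b$, so the map is onto by \eqref{eq:dim}. Thus $w_0=\xi w_1$, where $\xi=\sum_i\alpha_{2i}U^{m-i}$ and $\alpha_{2i}$ has exterior degree $2i\le b$. Since $m\ge b/2$, no negative power of $U$ occurs. Applying $p^*$ finishes the proof.
\end{proof}

\subsection{From ECH to SW}
Let $(Y,\omega)$ be rational or ruled with $K_Y\cdot[\omega]<0$, and let $X\subset Y$ be a Liouville domain. Its cap $N$ has $b^+(N)=1$. Suppose $D\in H^2(Y;\Z)$ has $D\cdot[\omega]\ge0$. By Lemma \ref{lem:setup}(b), $h\cdot(K_Y-D)<0$, so $\Phi(K_Y-D)=0$ by Theorem \ref{thm:cap}. Conjugation gives $\psi_{-h}(N,\s_\omega+D)=0$. Therefore
\begin{equation}\label{eq:pure}
\Phi(D)=\Delta(N,\s_\omega+D)\qquad\text{whenever }D\cdot[\omega]\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
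The manifold $Y$ is rational or ruled by \cite{Liu,OO}. By Lemma \ref{lem:setup}(c) and \eqref{eq:pure}, $[\emptyset]=\Delta(N,\s_\omega)=p^*w$ for some $w$. Since $U$ is invertible on $\HMb$, we get $[\emptyset]=U^kp^*(U^{-k}w)$ for every $k$. So $\cech_k(X)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
We first record some topology. The group $\Lambda_X$ is the image of $H^2(Y,X)\cong H_2(N)$. Since $H_3(Y)=0$, the group $H^1(N)\cong H_3(Y,X)$ is the kernel of $H_2(X)\to H_2(Y)$. So $g_X=\lfloor b_1(N)/2\rfloor$. Also $H_1(N,Z)\cong H_1(Y,X)=0$, so $\A(Z)\to\A(N)$ is onto. By Proposition \ref{prop:rel}(c), $\A(N)$ acts on the classes $\Phi(D)$ through lifts to $\A(Z)$, and this action preserves the filtration.

By \eqref{eq:positive} and rational approximation, $H_2(N;\Z)$ contains a class of positive square and positive area. Its large multiples show that $\calg_{k+g_X}(Y,A;\Lambda_X)$ is finite.

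Now let $D\in H_2(N;\Z)$ satisfy $D^2\ge0$, $D\cdot A>0$ and $I(D)=2l$ with $l\ge k+g_X$. Let $C$ be a large multiple of a class of positive square and positive area in $H_2(N;\Z)$. Write $I(D+C)=2l+2m$, so that $m$ is large and $(D+C)^2>0$. Apply Lemma \ref{lem:compare} to the pairs $(\s_\omega,D+C)$ and $(\s_\omega+D,C)$, and use \eqref{eq:pure}. We obtain $\xi_1,\xi_2\in\A(N)$, of degrees $2l+2m$ and $2m$, with
\[[\emptyset]=\xi_1\Phi(D+C),\qquad \Phi(D)=\xi_2\Phi(D+C).\]

We claim that the coefficient of $U^m$ in $\xi_2$ is $1$. Multiply the second identity by $U^l$ and glue in $X$, on which both spin-c structures equal $\s_\omega$. The left side becomes $\SW_Y(D)$. This is $1$ by Theorem \ref{thm:wall}, since $K_Y-D$ has negative area. So the image of $\xi_2$ in $\A(Y)=\F[U]$ is nonzero, which proves the claim.

Thus $\xi_2$ is $U^m$ plus a nilpotent element, and it is invertible in $\A(N)[U^{-1}]$. The element $\xi=\xi_1\xi_2^{-1}$ is homogeneous of degree $2l$. Its terms have even exterior degree at most $2g_X$, so each contains $U$ to a power at least $l-g_X\ge k$. Hence $\xi=U^k\xi'$ with $\xi'\in\A(N)$, and
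\[[\emptyset]=\xi\,\xi_2\Phi(D+C)=U^k\big(\xi'\Phi(D)\big).\]
By Theorem \ref{thm:cap}, $\xi'\Phi(D)$ lies in the image of $\iota_L$ for every $L>D\cdot A$. So $\cech_k(X)\le D\cdot A$.
\end{proof}

\section{Algebraic capacities and birational geometry}

\subsection{Numerical formulas}
We use the definition of $\calg_k(Y,A)$ also when $A$ is only nef and big. Part (a) below refines \cite[Thm.~3.4]{CW}; compare \cite{LN}.

\begin{lemma}\label{lem:numerical}
Let $Y$ be a smooth rational surface and $A$ a nef $\R$-divisor with $A^2>0$.
\begin{itemize}
\item[(a)] Among integral classes with $I(D)\ge2k$, the infimum of $D\cdot A$ is the same over each of the following sets:
\[\text{(1) $D$ nef};\qquad\text{(2) $D^2\ge0$ and $D\cdot A>0$};\qquad\text{(3) $D$ effective}.\]
Every class in (2) satisfies $h^0(K_Y-D)=0$.
\item[(b)] If $\sigma:Y'\to Y$ is the blow-up of a point, then $\calg_k(Y',\sigma^*A)=\calg_k(Y,A)$.
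\end{itemize}
\end{lemma}

\begin{proof}
(a) A class in (1) is nonzero, so it lies in (2) by the Hodge index theorem.

Let $D$ lie in (2), and let $F$ be the pullback of a line or a fibre from a minimal model. Then $F$ is nef and $K_Y\cdot F<0$. The light cone lemma gives $D\cdot F\ge0$. So $(K_Y-D)\cdot F<0$ and $h^2(D)=h^0(K_Y-D)=0$. By Riemann--Roch, $D$ is effective.

Let $D$ be effective but not nef, and let $G$ be an irreducible curve with $D\cdot G<0$. Then $D-G$ is effective, $(D-G)\cdot A\le D\cdot A$, and
\[I(D-G)=I(D)-2D\cdot G+2p_a(G)-2\ge I(D).\]
Repeating this step, we reach a class in (1), since the degree with respect to an ample divisor drops each time.

(b) Pullback preserves nefness, index and area. Conversely, a nef class on $Y'$ has the form $\sigma^*D-mE$ with $D$ nef and $m\ge0$. It has the same area as $D$, and its index is $I(D)-m(m+1)$.
\end{proof}

\subsection{Singular surfaces}

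\begin{prop}\label{prop:quotient}
Let $Y$ be a projective surface with quotient singularities that contains $\C^2$ as a Zariski open subset. For $A$ ample and $\pi:\wt Y\to Y$ a resolution, $\calg_k(Y,A)=\calg_k(\wt Y,\pi^*A)$.
\end{prop}

\begin{proof}
Quotient singularities are rational, so $Y$ is $\Q$-factorial and $\chi(\mO_Y)=1$. By \cite[Thm.~12.1]{Lip}, $R^1\pi_*\mO(\wt D)=0$ whenever $\wt D$ has nonnegative degree on all exceptional curves.

Let $\wt D$ be nef with $\chi(\wt D)\ge k+1$. Then $D=\pi_*\wt D$ is nef and has the same area. The sheaf $\pi_*\mO(\wt D)$ has finite colength in $\mO(D)$, so $\chi(D)\ge\chi(\wt D)$. This proves $\calg_k(Y,A)\le\calg_k(\wt Y,\pi^*A)$.

Conversely, let $D$ be nef on $Y$ with $\chi(D)\ge k+1$. By Lemma \ref{lem:numerical}(b) we may assume that $\pi$ is an isomorphism over $\C^2$ and that a coordinate of $\C^2$ extends to a morphism $\wt Y\to\pr^1$. A general fibre $F$ is nef and meets $\wt Y\setminus\C^2$ once, transversally. All discrepancies exceed $-1$, so
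\[\pi^*K_Y\cdot F<K_{\wt Y}\cdot F+1<0.\]
Hence $K_Y-D$ is not effective, and $h^2(D)=0$ by Serre duality. We may therefore take $D$ effective.

The divisor $\lfloor\pi^*D\rfloor$ is effective, and $\pi_*\mO(\lfloor\pi^*D\rfloor)=\mO(D)$ \cite{Sa}. Subtracting an exceptional curve on which the divisor has negative degree preserves both properties. After finitely many such steps we reach an effective $\wt D$ with nonnegative degree on all exceptional curves. Then $\chi(\wt D)=\chi(D)$ and $\wt D\cdot\pi^*A=D\cdot A$. Lemma \ref{lem:numerical}(a) gives the other inequality.
\end{proof}

\begin{example}\label{ex:counter}
Give $z,w,x,y$ the weights $1,1,3,4$, and let
\[Y=\{wz^{11}=x^4+y^3\}\subset\pr(1,1,3,4),\qquad A=\{z=0\}\cap Y.\]
The surface $Y$ misses the singular points of the ambient space. Its only singular point is $[0:1:0:0]\in A$, so it is normal. The divisor $A$ is irreducible, Cartier and ample, and $Y\setminus A=\C^2$ with coordinates $x,y$. Hence $A$ generates the divisor class group. We have $A^2=1$ and, by adjunction, $K_Y=3A$. So
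\[\chi(dA)-\chi(\mO_Y)=\tfrac12d(d-3),\qquad\text{which gives}\qquad\calg_1(Y,A)=4.\]

The curves $\{x=cz^3\}$ lie in $|3A|$. On a resolution where $x$ extends to a morphism to $\pr^1$, a general one becomes a fibre $F$. It is nef, with $I(F)=2$ and $F\cdot\pi^*A=3$. Therefore
\[\calg_1(\wt Y,\pi^*A)\le3<4=\calg_1(Y,A).\]
By Lemma \ref{lem:exhaust} below, $Y\setminus A$ is exhausted by star-shaped domains, so $(Y,A)$ satisfies the hypotheses of Conjecture \ref{conj:CW}.
\end{example}

\section{Divisor complements}

\begin{conventions}
In \S\S4.1--4.3, $Y$ is a normal rational projective surface with an ample $\R$-divisor $A$. The curve $\Sigma\subset Y$ contains the singular points, and $V=Y\setminus\Sigma$. The resolution $\pi:\wt Y\to Y$ is an isomorphism over $V$, and $\wt\Sigma=\pi^{-1}(\Sigma)$ has normal crossings. By Lemma \ref{lem:numerical}(b), $\calg_k(\wt Y,\pi^*A)$ does not depend on this choice. The form $\omega=\omega_A$ is locally the restriction of a K\"ahler form under an embedding into some $\C^n$, and $\pi^*\omega$ is dual to $\pi^*A$. Positive combinations of Fubini--Study forms are examples.
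\end{conventions}

\subsection{Exhaustions}

\begin{lemma}\label{lem:exhaust}
Suppose that $\pi^*A$ is numerically equivalent to an effective $\R$-divisor with support exactly $\wt\Sigma$. Then $V$ is exhausted by Liouville domains $X_j\subset\on{int}X_{j+1}$. Each is a deformation retract of $V$, and its contact form is nondegenerate and extends to a primitive of $\omega$. If $V$ is diffeomorphic to $\R^4$, each $X_j$ is symplectomorphic to a star-shaped domain.
\end{lemma}

\begin{proof}
Write $\pi^*A\equiv\sum a_iG_i$ with $a_i>0$, and let $s_i$ be a section defining $G_i$. The Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma give $\omega=dd^c\phi$ on $V$, where
\[\phi=-\sum a_i\log|s_i|^2+(\text{a smooth function on }\wt Y).\]
So $\phi$ is exhausting and strictly plurisubharmonic. In local coordinates adapted to $\wt\Sigma$ with $G_i=\{z_1=0\}$, we have $z_1\partial_{z_1}\phi=-a_i+O(|z_1|)$. Thus $\phi$ has no critical points near $\wt\Sigma$. Its high sublevel sets, slightly perturbed, are the domains $X_j$.

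If $V$ is diffeomorphic to $\R^4$, it has one end and is simply connected at infinity. So $\partial X_j$ is a $3$-sphere. Its contact structure is fillable, hence standard \cite{El}. By the theorem of Gromov and McDuff \cite[Thm.~9.4.2]{MS}, an exact filling of the standard sphere is symplectomorphic to a star-shaped domain.
\end{proof}

\subsection{The lower bound}
The next result makes no assumption on the topology of $V$. The index count in its proof follows \cite{H2}.

\begin{prop}\label{prop:lower}
$\cech_k(V,\omega)\ge\calg_k(\wt Y,\pi^*A)$.
\end{prop}

\begin{proof}
Enlarging $\Sigma$ does not increase the left side. Write $A$ as a positive combination of very ample divisors, one of which is chosen to contain $\Sigma$. We may then assume that Lemma \ref{lem:exhaust} applies. Let $c>\cech_k(V)$.

Fix a nonempty open set $O$ with compact closure in $V$. Choose an almost complex structure $J$ on $\wt Y$ that is the given complex structure outside $O$ and is generic and $\omega$-compatible on $O$. Choose generic points $x_1,\dots,x_k\in O$. A closed connected simple $J$-curve $C$ of genus $g$ that meets $O$ is then regular \cite[Ch.~2]{Wen}. If it passes through $l\ge1$ of the points, its index satisfies $2g-2-2K_{\wt Y}\cdot C\ge2l$. The adjunction inequality $2g-2\le C^2+K_{\wt Y}\cdot C$ now gives
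\begin{equation}\label{eq:generic}
I(C)\ge2l\qquad\text{and}\qquad C^2\ge0.
\end{equation}

For large $j$, choose a cobordism-compatible structure on the completion of $X_j$ that equals $J$ on $X_{j-1}$. Proposition \ref{prop:axioms}(d) gives a curve through $x_1,\dots,x_k$ whose ends have total action less than $c$. By Stokes' theorem, its part in $X_{j-1}$ has area less than $c$. We apply Taubes' compactness theorem \cite[Prop.~3.3]{T3}, which needs an area bound but no genus bound, and take a diagonal subsequence. The curves converge on compact subsets of $V$, as currents and as sets, to a closed $J$-holomorphic subvariety $C^\circ\subset V$. It contains all the $x_i$ and has area at most $c$.

Near $\Sigma$ the structure $J$ is integrable, so $C^\circ$ is an analytic curve there. Its area is finite in a local embedding of $Y$. Bishop's theorem \cite{Bi} says that a pure-dimensional analytic set of finite volume in the complement of an analytic subset has analytic closure. So the closure of $C^\circ$ in $Y$ is analytic near $\Sigma$, and its strict transform is a finite union of closed $J$-curves in $\wt Y$.

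Let $D$ be the sum of the classes of those components that contain some $x_i$, each taken once. Distinct components intersect nonnegatively. By \eqref{eq:generic}, $I(D)\ge2k$ and $D^2\ge0$. Also $0<D\cdot\pi^*A\le c$. Lemma \ref{lem:numerical}(a) gives $\calg_k(\wt Y,\pi^*A)\le c$.
\end{proof}

\begin{cor}
Let $Y$ be smooth, and let $A$ be effective with $K_Y\cdot A<0$. Suppose that the components of $\on{supp}(A)$ generate $H^2(Y;\Z)$ and that $V=Y\setminus\on{supp}(A)$ has $b_2(V)\le1$. Then $\cech_k(V)=\calg_k(Y,A)$. In particular, this holds if $V$ is contractible.
\end{cor}

\begin{proof}
The domains of Lemma \ref{lem:exhaust} have $\Lambda_{X_j}=H^2(Y;\Z)$ and $g_{X_j}=0$. Combine Theorem \ref{thm:liouville} with Proposition \ref{prop:lower}.
\end{proof}

\subsection{Compactifications of $\C^2$}
For $V\cong\C^2$ the upper bound follows from Proposition \ref{prop:ball} on a resolution. We give a proof that avoids Theorem \ref{thm:cap}. It adapts the ball packing argument used for convex toric domains in \cite{CG,H2}.

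\begin{prop}\label{prop:upper}
If $V$ is isomorphic to $\C^2$, then $\cech_k(V,\omega)\le\calg_k(\wt Y,\pi^*A)$.
\end{prop}

\begin{proof}
After further blow-ups in $\wt\Sigma$, the isomorphism extends to a morphism $\wt Y\to\pr^2$. This is a composition of $n$ blow-ups with centres over the line at infinity $L_\infty$. Let $H,E_1,\dots,E_n$ be the total transforms of $L_\infty$ and of the exceptional curves. They are effective divisors supported in $\wt\Sigma$. Fix a Liouville domain $X\subset V$.

Choose an effective $\pi$-exceptional divisor $E$ such that $-E$ is $\pi$-ample. The bundle $\mO(-E)$ has a metric whose curvature $\vartheta$ is positive near the exceptional locus and vanishes near $X$. For small $\epsilon>0$, the form $\omega'=\pi^*\omega+\epsilon\vartheta$ is K\"ahler on $\wt Y$ and equals $\omega$ near $X$. Write its class as
\[A'=\pi^*A-\epsilon E=aH-\sum\delta_iE_i.\]

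Moving the centres of the blow-ups gives a smooth family $\wt Y_t$ with $\wt Y_0=\wt Y$. Its general member is the blow-up of $\pr^2$ at $n$ distinct points off $L_\infty$. The divisors $H$ and $E_i$ move in this family. Trivialize the family smoothly and take $t$ small and general. Then $\omega'$ tames the complex structure of $\wt Y_t$, and these divisors become disjoint symplectic spheres that miss $X$.

Blow down the spheres $E_i$. By McDuff \cite{M1}, the result is $\pr^2$ and the remaining sphere is a line of area $a$. So there is a symplectic embedding
\[X\sqcup B(\delta_1)\sqcup\dots\sqcup B(\delta_n)\hookrightarrow B(a).\]

Let $D=dH-\sum m_iE_i$ be nef with $I(D)\ge2k$. Then $d,m_i\ge0$. With $k_i=(m_i^2+m_i)/2$, the index condition reads $k+\sum k_i\le(d^2+3d)/2$. Proposition \ref{prop:axioms}(a)--(c) gives $\cech_k(X)+\sum m_i\delta_i\le da$. Hence $\cech_k(X)\le D\cdot A'\le D\cdot\pi^*A$.
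\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By Ramanujam's theorem \cite{Ra}, a smooth complex algebraic surface that is contractible and simply connected at infinity is isomorphic to $\C^2$. So $Y\setminus\Sigma\cong\C^2$ and $Y$ is rational. Propositions \ref{prop:lower} and \ref{prop:upper} give the formula. The other two statements are Proposition \ref{prop:quotient} and Example \ref{ex:counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Every Liouville domain in $V$ lies in the interior of a smoothly embedded ball. Let $D$ be nef with $I(D)\ge2k$. By Lemma \ref{lem:numerical}(a), $K_Y-D$ is not effective, so $\SW_Y(D)=1$ by Theorem \ref{thm:wall}. Proposition \ref{prop:ball} gives the inequality, and Theorem \ref{thm:conj} gives the equality.

Finally, $\pr^2$ and the Hirzebruch surfaces contain $\C^2$ as a Zariski open subset, and so does the blow-up of $\C^2$ at a point. By induction, so does every smooth rational surface.
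\end{proof}

\subsection{Star-shaped domains}
Let $Y$ be a smooth rational surface with $b_2(Y)=n+1\ge4$. We use two facts about symplectic forms on $Y$; see \cite{M2,LL2,KK}. First, cohomologous symplectic forms are diffeomorphic. Second, there is a diffeomorphism with $\pr^2\#n\overline{\pr}{}^2$ under which $K_Y=-3H+\sum E_i$ and $A$ is \emph{reduced}:
\[A=aH-\sum\delta_iE_i,\qquad\delta_1\ge\dots\ge\delta_n>0,\qquad\delta_1+\delta_2+\delta_3\le a.\]

\begin{prop}\label{prop:star}
Suppose that $\delta_1+\dots+\delta_n<ma$, where either $m=3$, or $3<m\le n$ and $\delta_1+\dots+\delta_m<a$. Then there are star-shaped domains $X_j$ that embed into $(Y,\omega_A)$ and satisfy $\lim_j\cech_k(X_j)=\calg_k(Y,A)$ for every $k$.
\end{prop}

\begin{proof}
We change the complex structure. Blow up a point of $L_\infty\subset\pr^2$, and then $n-1$ further points, each on the latest exceptional curve. Take the first $m$ centres on the strict transform of $L_\infty$ and the others general. The resulting surface $Y'$ contains $\C^2$, whose complement has the components
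\[G_0=H-E_1-\dots-E_m,\qquad G_i=E_i-E_{i+1}\quad(0<i<n),\qquad G_n=E_n.\]
The class $A'=aH-\sum\delta_iE_i$ on $Y'$ equals
\[A'=aG_0+\sum_{i=1}^n\big(a\min(i,m)-\delta_1-\dots-\delta_i\big)G_i,\]
and every coefficient is positive by hypothesis. Moreover $A'\cdot G_i\ge0$ for all $i$ and $A'\cdot G_n>0$. Any other curve meets some $G_i$, and so has positive degree. Thus $A'$ is nef and big. By Lemma \ref{lem:numerical}(a), $\calg_k$ depends only on the intersection form, the canonical class and the polarization. So $\calg_k(Y',A')=\calg_k(Y,A)$.

The curves of degree zero are among $G_1,\dots,G_{n-1}$ and, if $m=3$, $G_0$. They are smooth rational $(-2)$-curves, and their intersection matrix is negative definite by the Hodge index theorem. Contracting them gives $\pi:Y'\to\overline Y$, where $\overline Y$ is projective with du Val singularities \cite{Ar}. We have $A'=\pi^*\overline A$, and $\overline A$ is ample by the Nakai criterion for $\R$-divisors \cite{CP}. Let $\overline\omega$ be a K\"ahler form for $\overline A$. By Lemma \ref{lem:exhaust}, $(\C^2,\overline\omega)$ is exhausted by star-shaped domains $X_j$. By Theorem \ref{thm:conj}, $\cech_k(X_j)\to\calg_k(Y',A')$.

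It remains to embed $X_j$ into $Y$. Du Val singularities are crepant, so there is a nowhere vanishing holomorphic $2$-form $\Omega$ near the contracted curves. Choose a neighbourhood that retracts onto these curves and misses $X_j$. Since $\Omega$ pulls back to zero on the curves, $\on{Re}\Omega=d\beta$ on this neighbourhood. Let $f$ be a cutoff function supported there and equal to $1$ near the curves, and put
\[\omega_\epsilon=\pi^*\overline\omega+\epsilon\,d(f\beta).\]
Near the curves, $\omega_\epsilon^2=(\pi^*\overline\omega)^2+\epsilon^2(\on{Re}\Omega)^2>0$. Elsewhere $\omega_\epsilon$ is nondegenerate for small $\epsilon$. So it is a symplectic form in the class $A'$ that equals $\overline\omega$ on $X_j$. By uniqueness, $(Y',\omega_\epsilon)$ is symplectomorphic to $(Y,\omega_A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
If $b_2(Y)\ge4$, then $K_Y\cdot A<0$ is the hypothesis of Proposition \ref{prop:star} with $m=3$. If $b_2(Y)\le3$, then $Y$ is toric. Placing a vertex of the moment polygon at the origin represents $A$ by an effective divisor whose support is the complement of a chart $\C^2$. Now apply Lemma \ref{lem:exhaust} and Theorem \ref{thm:conj}.
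\end{proof}

\end{document}
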